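\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\Dv}{\mathcal{D}_v}
\newcommand{\B}{\mathcal{B}}
\newcommand{\hg}{\mathcal{H}_g}
\newcommand{\vg}{\widehat{v}}
\newcommand{\fg}{\widehat{f}}
\newcommand{\om}{\omega}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized Hilbert operators in Schatten classes]
{A short proof of the Schatten class criterion for generalized Hilbert operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Generalized Hilbert operator, Schatten class, Dirichlet type space, doubling weight}
\subjclass[2020]{Primary 47B10; Secondary 31C25, 47G10}

\begin{abstract}
Let $\Dv$ be the Dirichlet type space of a radial doubling weight $v$
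subject to two Muckenhoupt type conditions. A theorem of Pel\'aez and Seco
states that, for $1\le p\le\infty$, the operator
$$\hg(f)(z)=\int_0^1 f(t)g'(tz)\,dt$$
lies in the Schatten class $S_p(\Dv)$ exactly when $g$ lies in the mixed norm
space $\B(2,p)$. We give an elementary proof that treats all these exponents
at once. It rests on one estimate: the trace norms of the dyadic blocks of
$\hg$ decay geometrically away from the diagonal. A small addition extends the
theorem to $0<p<1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Write $H(\D)$ for the space of analytic functions
$f(z)=\sum_{n\ge0}\fg(n)z^n$ in the unit disc $\D$, and $dA$ for area measure
normalized so that $\D$ has mass one. A radial weight is a positive integrable
function on $\D$ with $v(z)=v(|z|)$. Its Dirichlet type space $\Dv$ is the
Hilbert space of those $f\in H(\D)$ with
$$
\|f\|_{\Dv}^2=|f(0)|^2+\int_\D|f'(z)|^2v(z)\,dA(z)<\infty .
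$$
Put $\vg(r)=\int_r^1v(s)\,ds$. We say that $v\in\DD$ if there is a constant
$K$ such that $\vg(r)\le K\vg\left(\frac{1+r}2\right)$ for $0\le r<1$.

The generalized Hilbert operator with symbol $g\in H(\D)$ is
$$
\hg(f)(z)=\int_0^1f(t)g'(tz)\,dt .
$$
For $g(z)=\log\frac1{1-z}$ it acts on Taylor coefficients as the Hilbert
matrix. These operators go back to Galanopoulos, Girela, Pel\'aez and Siskakis
\cite{GGPS}, whose results include criteria for boundedness, compactness and
the Hilbert--Schmidt property when $v(z)=(1-|z|)^\alpha$, $0<\alpha<2$.
Weighted Bergman spaces were treated in \cite{PR}. For recent work on
boundedness in Hardy spaces and in $\ell^p$, see \cite{NPW,No}.

Our concern is membership in the Schatten classes $S_p(\Dv)$, where $S_\infty$
stands for the bounded operators. Let
$M_2(r,f)=\big(\sum_n|\fg(n)|^2r^{2n}\big)^{1/2}$ be the quadratic mean of $f$
on $|z|=r$. The mixed norm spaces $\B(2,p)$ are defined by the finiteness of
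\begin{align*}
\|g\|_{\B(2,p)}^p&=|g(0)|^p+\int_0^1M_2^p(r,g')(1-r)^{\frac p2-1}\,dr,
\qquad 0<p<\infty,\\
\|g\|_{\B(2,\infty)}&=|g(0)|+\sup_{0<r<1}M_2(r,g')(1-r)^{\frac12}.
\end{align*}
We write $g\in b(2,\infty)$ if $M_2(r,g')(1-r)^{1/2}\to0$ as $r\to1^-$.

The purpose of this note is to give a simple proof of the following result of
Pel\'aez and Seco \cite[Theorem~1]{PS}.

\begin{theorem}\label{th:main}
Suppose that $v\in\DD$ satisfies
\begin{equation}\label{eq:M1}
\sup_{0<r<1}\left(\int_r^1\frac{\vg(s)}{(1-s)^2}\,ds\right)
\left(\int_0^r\frac{ds}{\vg(s)}\right)<\infty
\end{equation}
and
\begin{equation}\label{eq:M2}
\sup_{0<r<1}\left(\int_0^r\frac{\vg(s)}{(1-s)^4}\,ds\right)
\left(\int_r^1\frac{(1-s)^2}{\vg(s)}\,ds\right)<\infty .
\end{equation}
For $g\in H(\D)$ and $1\le p\le\infty$, these two statements are equivalent:
\begin{enumerate}
\item[\rm(i)] $\hg\in S_p(\Dv)$;
\item[\rm(ii)] $g\in\B(2,p)$.
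\end{enumerate}
When they hold, $\|\hg\|_{S_p(\Dv)}\asymp\|g-g(0)\|_{\B(2,p)}$.
\end{theorem}

In \cite{PS} the implication (ii)$\Rightarrow$(i) is divided into four cases.
The case $p=\infty$ uses Muckenhoupt's weighted Hardy inequalities, a
Hardy--Littlewood inequality and a sublinear Hilbert operator. The case $p=2$
is a computation, $2<p<\infty$ is reached by complex interpolation, and $p<2$
has a separate argument.\footnote{Our references are to the arXiv version of
\cite{PS}. There, Proposition~16 applies the inequality
$\|T\|_{S_p}^p\le\sum_n\|Te_n\|^p$, $p<2$, to a system with one vector in each
dyadic block, although the inequality requires a complete system. The present
proof does not use this step.}

Here we cut $\hg$ into dyadic blocks. By the definition of $\hg$, each block is
an integral of rank one operators, so its trace norm is bounded by a single
application of the triangle inequality. Since the trace norm dominates every
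$S_p$ norm with $p\ge1$, summing along the diagonals of the block matrix gives
(ii)$\Rightarrow$(i) for all $p$ together. The converse is read off the main
diagonal. Apart from basic properties of $S_p$, everything that we use is
proved below.

The same estimates yield a little more.

\begin{theorem}\label{th:more}
Let $v$ be as in Theorem~\ref{th:main} and let $g\in H(\D)$.
\begin{enumerate}
\item[\rm(a)] $\hg$ is compact on $\Dv$ precisely when $g\in b(2,\infty)$.
\item[\rm(b)] The conclusions of Theorem~\ref{th:main} hold for $0<p<1$ as well.
\end{enumerate}
\end{theorem}

Part (a) and the implication (ii)$\Rightarrow$(i) in part (b) are stated in
\cite[Propositions~10 and~16]{PS}. We have not found the implication
(i)$\Rightarrow$(ii) for $p<1$ in the literature.

Several ingredients are borrowed. The geometric decay of tails in
Lemma~\ref{le:weight}(b) is the idea of \cite[Lemmas~14 and~15]{PS}, and the
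lower bound for $p\ge1$ is essentially \cite[Proposition~17]{PS}.
Lemma~\ref{le:weight}(a) and Lemma~\ref{le:norm} are known; see \cite{Pe} and
\cite{MP}. Splitting an operator along dyadic block diagonals is a familiar
device for Hardy type operators, as in \cite{AJPR}. So is bounding a trace norm
by an integral of rank one operators, which Li and Zhou \cite{LZ} apply to the
symbol $z/(1-z)$ between Bergman spaces. The lower bound for $p<1$ follows
Luecking's method \cite{Lu} of passing to a sparse set of indices. Finally, for
$1<p<\infty$ an analogous dyadic condition describes the Rhaly operators in
$S_p$; this is proved by other means in \cite{BDS}.

In what follows $v$ is as in Theorem~\ref{th:main}. The notation $a\lesssim b$
means $a\le Cb$ with $C$ depending only on $v$ and $p$, and $a\asymp b$ means
$a\lesssim b\lesssim a$.

\section{The dyadic blocks of $\hg$}

For $j=0,1,2,\dots$ set
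$$
I(j)=\{n:2^j\le n+1<2^{j+1}\},\qquad r_j=1-2^{-j},\qquad
\om_j=2^j\,\vg(r_j)^{1/2}.
$$
The set $I(j)$ has $2^j$ elements, the smallest being $2^j-1$. For $f\in H(\D)$
let $P_jf=\sum_{n\in I(j)}\fg(n)z^n$. The monomials form an orthogonal basis
of $\Dv$, so on $\Dv$ the $P_j$ are mutually orthogonal projections with sum
the identity.

\subsection{Two facts about the weight}
The hypotheses on $v$ enter only through the next lemma.

\begin{lemma}\label{le:weight}
\begin{enumerate}
\item[\rm(a)] $\|z^n\|_{\Dv}\asymp\om_j$ for $n\in I(j)$ and $j\ge0$.
\item[\rm(b)] There is $\theta=\theta(v)\in(0,1)$ such that
$$
2^{-|i-j|/2}\,\frac{\om_j}{\om_i}\lesssim\theta^{|i-j|},\qquad i,j\ge0 .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $j\ge1$. Then
$\|z^n\|_{\Dv}^2=2n^2\int_0^1s^{2n-1}v(s)\,ds$ and
$2^{j-1}\le n\le 2n-1\le2^{j+2}$. On $[r_j,1)$ we have $s^{2n-1}\ge4^{-4}$,
because $r_j^{2^j}\ge\frac14$. On $[r_{j-m},r_{j-m+1}]$, where $1\le m\le j$,
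we have $s^{2n-1}\le e^{-2^{m-2}}$, and the integral of $v$ over this interval
is at most $K^m\vg(r_j)$. Hence
$$
4^{-4}\,\vg(r_j)\le\int_0^1s^{2n-1}v(s)\,ds
\le\Big(1+\sum_{m\ge1}K^me^{-2^{m-2}}\Big)\vg(r_j).
$$

(b) Put $x_i=2^{-i}\om_i^2$ and $y_i=2^{-i}\om_i^{-2}$. On $[r_i,r_{i+1}]$ we
have $1-s\asymp2^{-i}$ and, by doubling, $\vg(s)\asymp4^{-i}\om_i^2$. Over this
interval, the two integrands in \eqref{eq:M1} therefore have integrals
comparable to $x_i$ and $1/x_i$, and those in \eqref{eq:M2} to $1/y_i$ and
$y_i$. Taking $r=r_{j+1}$ in both conditions, we find $A>1$ such that
$$
\sum_{i\ge j}x_i\le Ax_j,\qquad \sum_{i\ge j}y_i\le Ay_j,\qquad j\ge0 .
$$
Let $\theta=(1-1/A)^{1/2}$. The tails $t_j=\sum_{i\ge j}x_i$ satisfy
$t_{j+1}=t_j-x_j\le\theta^2t_j$, so
$x_{j+m}\le t_{j+m}\le A\theta^{2m}x_j$ for $m\ge0$. The same holds for $y$.
These two inequalities say that
$2^{-m}(\om_{j+m}/\om_j)^{\pm2}\le A\theta^{2m}$, which is (b).
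\end{proof}

Part (a) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:CS}
\sum_{n\in I(i)}|\fg(n)|\lesssim2^{i/2}\om_i^{-1}\|f\|_{\Dv}.
\end{equation}
By part (b), $2^{-i/2}\om_i^{-1}\lesssim\theta^i$, and so
$$
\int_0^1|f(t)|\,dt\le\sum_{n\ge0}\frac{|\fg(n)|}{n+1}\lesssim\|f\|_{\Dv}.
$$
Thus $\hg(f)\in H(\D)$ for every $f\in\Dv$. Writing $g'(z)=\sum_kb_kz^k$, we have
\begin{equation}\label{eq:coef}
\hg(f)(z)=\sum_{k\ge0}b_k\left(\int_0^1t^kf(t)\,dt\right)z^k,
\end{equation}
and each $P_j\hg$ is a bounded operator of finite rank on $\Dv$.

\subsection{The block estimates}
Define
$$
T_{ji}=P_j\hg P_i,\qquad
\beta_j=\Big(2^{-j}\sum_{k\in I(j)}|b_k|^2\Big)^{1/2},\qquad
\beta=(\beta_j)_{j\ge0}.
$$
By Lemma~\ref{le:weight}(a),
\begin{equation}\label{eq:Pg}
\|P_jg'\|_{\Dv}\asymp2^{j/2}\om_j\beta_j .
\end{equation}

\begin{proposition}\label{pr:blocks}
For all $i,j\ge0$,
$$
\|T_{ji}\|_{S_1}\lesssim\theta^{|i-j|}\beta_j
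\qquad\text{and}\qquad
\|T_{jj}\|\gtrsim\beta_j .
$$
\end{proposition}

\begin{proof}
We have $T_{ji}=\int_0^1R_t\,dt$, where
$$
(R_tf)(z)=(P_if)(t)\,(P_jg')(tz).
$$
The operator $R_t$ has rank at most one, so its trace norm is its operator
norm. By \eqref{eq:CS} and \eqref{eq:Pg},
$$
\|R_t\|_{S_1}\lesssim
t^{2^i-1}\,2^{i/2}\om_i^{-1}\cdot t^{2^j-1}\,2^{j/2}\om_j\beta_j .
$$
Integrating in $t$ and using Lemma~\ref{le:weight}(b), we obtain
$$
\|T_{ji}\|_{S_1}\lesssim\frac{2^{(i+j)/2}}{2^i+2^j-1}\,\frac{\om_j}{\om_i}\,\beta_j
\le2^{-|i-j|/2}\,\frac{\om_j}{\om_i}\,\beta_j\lesssim\theta^{|i-j|}\beta_j .
$$

For the second estimate take $f=\sum_{n\in I(j)}z^n$, so that
$\|f\|_{\Dv}\asymp2^{j/2}\om_j$. If $k\in I(j)$, then
$\int_0^1t^kf(t)\,dt=\sum_{n\in I(j)}\frac1{n+k+1}\ge\frac14$. By
\eqref{eq:coef} and \eqref{eq:Pg},
$\|T_{jj}f\|_{\Dv}\ge\frac14\|P_jg'\|_{\Dv}\asymp\beta_j\|f\|_{\Dv}$.
\end{proof}

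\section{Proof of Theorem~\ref{th:main}}

We first express the norm of the symbol in terms of $\beta$.

\begin{lemma}\label{le:norm}
For $0<p\le\infty$ we have $\|g-g(0)\|_{\B(2,p)}\asymp\|\beta\|_{\ell^p}$.
Also, $g\in b(2,\infty)$ if and only if $\beta_j\to0$.
\end{lemma}

\begin{proof}
Since $M_2(r,g')$ increases with $r$, both assertions hold with
$\mu_j=2^{-j/2}M_2(r_j,g')$ in place of $\beta_j$. From
$r_{j+1}^{2^{j+1}}\ge\frac14$ we get $\beta_j\lesssim\mu_{j+1}$. On the other
hand, $2^ir_j^{2^i-1}\le\sum_{n\ge0}r_j^n=2^j$, so
$r_j^{2^i-1}\le\min\{1,2^{j-i}\}$ and
$$
\mu_j\le\sum_{i\ge0}2^{(i-j)/2}r_j^{2^i-1}\beta_i
\le\sum_{i\ge0}2^{-|i-j|/2}\beta_i .
$$
Convolution with $(2^{-|d|/2})_{d\in\mathbb Z}$ is bounded on every $\ell^p$
and on $c_0$, and the lemma follows.
\end{proof}

For $1\le p\le\infty$ we use the following standard facts
\cite[Chapter~1]{Zhu}: $S_p$ is a Banach space,
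$\|T\|_{S_p}\le\|T\|_{S_1}$, and
\begin{equation}\label{eq:diag}
\big\|(\langle Te_j,\sigma_j\rangle)_j\big\|_{\ell^p}\le\|T\|_{S_p}
\end{equation}
for any two orthonormal sequences $(e_j)$ and $(\sigma_j)$.

\subsection{The implication (ii)$\Rightarrow$(i)}\label{ss:suf}
Let $\beta\in\ell^p$. For $d\in\mathbb Z$ consider the $d$th diagonal
$$
D_d=\sum_{j\ge\max\{0,-d\}}T_{j,j+d}.
$$
The summands act on mutually orthogonal subspaces and have mutually orthogonal
ranges, so $D_d$ is their orthogonal direct sum. By
Proposition~\ref{pr:blocks},
$$
\|D_d\|_{S_p}=\big\|\big(\|T_{j,j+d}\|_{S_p}\big)_j\big\|_{\ell^p}
\le\big\|\big(\|T_{j,j+d}\|_{S_1}\big)_j\big\|_{\ell^p}
\lesssim\theta^{|d|}\|\beta\|_{\ell^p}.
$$
Hence $T=\sum_dD_d$ converges in $S_p$, and
$\|T\|_{S_p}\lesssim\|\beta\|_{\ell^p}$. Since $P_jTP_i=T_{ji}$ for all $i$,
the bounded operators $P_jT$ and $P_j\hg$ agree on polynomials, and therefore
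on $\Dv$. As $j$ is arbitrary, $T=\hg$.

\subsection{The implication (i)$\Rightarrow$(ii)}\label{ss:nec}
Let $\hg\in S_p$. In the finite dimensional space $P_j\Dv$ choose unit vectors
$e_j,\sigma_j$ with $\langle\hg e_j,\sigma_j\rangle=\|T_{jj}\|$. Both sequences
are orthonormal, so Proposition~\ref{pr:blocks} and \eqref{eq:diag} give
$\|\beta\|_{\ell^p}\lesssim\|\hg\|_{S_p}$.

In view of Lemma~\ref{le:norm}, Theorem~\ref{th:main} is proved.\qed

\subsection{Proof of Theorem~\ref{th:more}}
(a) If $\beta_j\to0$, then each $D_d$ is a direct sum of finite rank operators
with norms tending to zero. It is therefore compact, and so is the norm
convergent sum $\hg=\sum_dD_d$. If $\hg$ is compact, the vectors of
Section~\ref{ss:nec} satisfy $\beta_j\lesssim\|\hg e_j\|_{\Dv}\to0$. Now apply
Lemma~\ref{le:norm}.

(b) For $0<p<1$ the space $S_p$ is complete, and
$\|S+T\|_{S_p}^p\le\|S\|_{S_p}^p+\|T\|_{S_p}^p$ by \cite{Mc}. We replace the
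integral in Proposition~\ref{pr:blocks} by a geometric series. Fix $i,j$ and
put $a=2^{j+1}$. Expanding $\frac1{n+k+1}=\frac1{(n+a)-(a-k-1)}$ gives
$T_{ji}=\sum_{m\ge0}U_m$, where
$$
(U_mf)(z)=\Big(\sum_{n\in I(i)}\frac{\fg(n)}{(n+a)^{m+1}}\Big)
\sum_{k\in I(j)}(a-k-1)^mb_kz^k .
$$
Here $0<a-k-1\le a/2$ and $(n+a)^{m+1}\ge a^m2^{\max\{i,j\}}$. By
\eqref{eq:CS}, \eqref{eq:Pg} and Lemma~\ref{le:weight}(b), we get
$\|U_m\|\lesssim2^{-m}\theta^{|i-j|}\beta_j$. Each $U_m$ has rank at most one,
so
\begin{equation}\label{eq:small}
\|T_{ji}\|_{S_p}^p\lesssim\theta^{p|i-j|}\beta_j^p .
\end{equation}
If $\beta\in\ell^p$, it follows that $\sum_{i,j}T_{ji}$ converges in $S_p$.
Its sum is $\hg$, as in Section~\ref{ss:suf}, and
$\|\hg\|_{S_p}\lesssim\|\beta\|_{\ell^p}$.

Conversely, let $\hg\in S_p$. Take $N\ge1$ and a finite set $F$ of nonnegative
integers that are congruent to one another modulo $N$. With
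$Q=\sum_{j\in F}P_j$ we have
$$
\sum_{j\in F}T_{jj}=Q\hg Q-\sum_{i,j\in F,\ i\ne j}T_{ji}.
$$
The left side is an orthogonal direct sum. Thus Proposition~\ref{pr:blocks}
and \eqref{eq:small} yield
$$
c\sum_{j\in F}\beta_j^p\le\Big\|\sum_{j\in F}T_{jj}\Big\|_{S_p}^p
\le\|\hg\|_{S_p}^p+\frac{C\theta^{Np}}{1-\theta^{Np}}\sum_{j\in F}\beta_j^p,
$$
with $c,C>0$ depending only on $v$ and $p$. Fix $N=N(v,p)$ so large that the
coefficient of the last sum is at most $c/2$. Then
$\sum_{j\in F}\beta_j^p\le\frac2c\|\hg\|_{S_p}^p$. Letting $F$ exhaust each of
the $N$ residue classes, we conclude that
$\|\beta\|_{\ell^p}\lesssim\|\hg\|_{S_p}$. Lemma~\ref{le:norm} completes the
proof.\qed

\end{document}
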